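\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\aug}{\operatorname{aug}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{On local probabilities in abelian extensions:\\ a proof of Wood's theorem by counting ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
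Wood determined how often a $G$-extension of a number field has prescribed completions at finitely many places, when $G$ is a finite abelian group and the extensions are ordered by conductor or by any other fair counting function. We give a short proof of her theorem in its full generality. Power residue symbols match the tame ramification data of least weight with the degree one primes of a few cyclotomic extensions of the base field. This reduces the theorem to the equidistribution of integral ideals among ray classes. Beyond class field theory, the proof uses only that lattice point count and elementary summation. It needs no harmonic analysis, no analytic continuation and no Tauberian theorem. It also gives the asymptotic number of extensions.
\end{abstract}

\section{Introduction}\label{S:intro}

How often does a given prime split, remain inert, or ramify as we run through the number fields with a given abelian Galois group? For quadratic fields the answer is elementary. The fields are indexed by squarefree integers, the behavior of a prime is a congruence condition, and integers are evenly spread over residue classes. Wood \cite{Wood} answered the question for every finite abelian group and every base number field by studying the poles of Dirichlet series. We show that the argument for quadratic fields extends to the whole of her theorem. Integers are replaced by tuples of ideals in cyclotomic extensions, the Jacobi symbol by power residue symbols, and residue classes by ray classes.

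Throughout, $K$ is a number field and $G$ is an abelian group of finite order $n>1$, written additively. We use the terminology of \cite{Wood}, and refer to that paper by the numbering of its arXiv version. A \emph{$G$-extension} of $K$ is a Galois extension $L/K$ whose Galois group has been identified with $G$, and $E_G(K)$ is the set of these up to $G$-equivariant isomorphism. Write $L_v=L\otimes_K K_v$, and let $\f(L)$ be the absolute norm of the finite part of the conductor. The \emph{probability} of a property $\mathcal{P}$ is
\begin{equation}\label{E:prob}
\Pr(\mathcal{P})=\lim_{X\to\infty}
\frac{\#\{L\in E_G(K)\mid L \text{ has } \mathcal{P} \text{ and } \f(L)<X\}}{\#\{L\in E_G(K)\mid \f(L)<X\}}.
\end{equation}

Take first $K=\Q$. The algebra $L_v$ is a sum of copies of an abelian extension $M$ of $\Q_v$, and $L$ determines an injection $\Gal(M/\Q_v)\to G$. Let $\nu(M)$ be the number of injections that arise in this way as $L$ varies.

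\begin{theorem}[Wood]\label{T:Q}
For each place $v$ of $\Q$ there is a constant $\gamma_v>0$ such that, for every $M$, the probability that $L_v$ is a sum of copies of $M$ is $\gamma_v\,\nu(M)/\f(M)$. If $v\neq2$, then every injection $\Gal(M/\Q_v)\to G$ arises. These events, taken at finitely many distinct places, are independent.
\end{theorem}

\subsection{Other base fields}\label{SS:other}

Over a general $K$, the Grunwald--Wang obstruction can tie together several places above $2$, and it is best to keep track of the action of $G$ on $L_v$. A \emph{$G$-structured algebra} over a field $F$ is an \'etale $F$-algebra of degree $n$ on which $G$ acts faithfully by $F$-automorphisms, permuting the primitive idempotents transitively. Let $\Omega_v$ be the finite set of $G$-structured $K_v$-algebras up to equivariant isomorphism, and let $\Omega=\prod_v\Omega_v$.

A \emph{specification} on a finite set $S$ of places is an element $\Sigma$ of $\Omega_S=\prod_{v\in S}\Omega_v$, and $\tilde\Sigma$ denotes its preimage in $\Omega$. An extension $L$ \emph{satisfies} $\Sigma$ if $L_v\cong\Sigma_v$ for all $v\in S$, and $\Pr(\Sigma)$ is the probability of this. The specification is \emph{viable} if some $G$-extension satisfies it. Viability is decided at an explicit set $S_0$ of places above $2$, recalled in Section~\ref{SS:state}. Let $A\subset\Omega$ be the event that the coordinates in $S_0$ form a viable specification, with $A=\Omega$ if $S_0$ is empty. Give $\Omega_v$ the probability measure proportional to $1/\f(\Sigma_v)$, and let $P$ be the product measure on $\Omega$.

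\begin{theorem}[Wood]\label{T:cond}
Every specification $\Sigma$ has $\Pr(\Sigma)=P(\tilde\Sigma\mid A)$.
\end{theorem}

The main theorem of \cite{Wood} is its Theorem 2.1, which says the same with the conductor replaced by any \emph{fair} counting function. This is Theorem~\ref{T:main} below, and it is the statement we prove.

\subsection{History of the problem and earlier proofs}\label{SS:hist}

Cohn \cite{Cohn} counted cyclic cubic fields by comparing their generating series with the zeta function of $\Q(\sqrt{-3})$. M\"aki \cite{Maki} counted abelian extensions of $\Q$ by conductor, Wright \cite{Wright} counted abelian extensions of number fields by discriminant, and Taylor \cite{Taylor} studied the splitting of a fixed prime in cyclic extensions. Wood's proof builds on the last two works. It expands the generating series as a finite sum of twisted Euler products. It continues each product analytically using Hecke $L$-functions and their nonvanishing, and finds the twists with the largest pole. It then removes nonsurjective characters by M\"obius inversion and applies a Tauberian theorem.

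Frei, Loughran and Newton \cite{FLN1, FLN2} streamlined the expansion by Poisson summation, and in \cite{FLN2} they treat the Euler products through Artin $L$-functions and zero-free regions. Alberts and O'Dorney \cite{AO} gave a short treatment for all finite Galois modules, based on Poitou--Tate duality; see also Darda and Yasuda \cite{DY}. Tavernier \cite{Tav} proved equidistribution for balanced heights, which include the fair counting functions, and He \cite{He} treated function fields. These papers go beyond Wood's theorem in various directions. However, every proof of her theorem that we know passes through a sum of twisted Euler products, their analytic continuation, and a comparison of their singularities.

The proof below has none of these three steps. It rests on a local bijection (Lemma~\ref{L:symbols}), which gives a single factorization \eqref{E:factor} of a formal Dirichlet series with coefficients in a group ring. One factor converges absolutely at $s=1$. Each of the others counts the ideals of a number field, so its partial sums are known and no Tauberian theorem is needed. Fairness becomes the statement that certain subgroups generate a finite group. Surjectivity follows afterwards from the independence of the local conditions, without M\"obius inversion. The three classical results we quote are listed in Section~\ref{SS:char}. The first two, reciprocity and the Grunwald--Wang theorem, are used in \cite{Wood} as well. The third is a lattice point count. We invoke no theorem on the distribution of primes.

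Several ingredients are borrowed. The description of characters by $S$-id\`eles and $S$-units is the one used by Wright and Wood. Kummer characters of cyclotomic extensions of $K$ appear in the work of Taylor and Wood. Indeed, a Fourier transform of \eqref{E:factor} gives factorizations into $L$-functions like those of \cite[Section 2.6]{Wood} and of Alberts \cite{Alberts}, who showed that positive integral powers of $L$-functions suffice. Our minimal embeddings are the ramification types of least weight of \cite{Gundlach, LS}. Extensions are encoded by tuples of ideals in the work of Koymans and Pagano \cite{KP}, and lattice point counts are applied to Kummer extensions by Lynch \cite{Lynch}. Our contribution is to make the comparison with cyclotomic fields as a bijection, before any Fourier expansion, and to observe that the rest of the analysis is then unnecessary.

\subsection{Outline of the paper}

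Section~\ref{S:main} states the main theorem and proves it. The proof itself occupies Sections~\ref{SS:proof} and~\ref{SS:equi}. Section~\ref{S:count} records the asymptotic count that comes out of the proof, and Section~\ref{S:further} poses two questions.

\section{Statement and proof of the main theorem}\label{S:main}

Sections~\ref{SS:count} and~\ref{SS:state} give the definitions and the statement, and Section~\ref{SS:char} translates them into the language of id\`ele class characters. In Section~\ref{SS:proof} we deduce the theorem from an equidistribution statement in a finite group, which we prove in Section~\ref{SS:equi}.

\subsection{Counting functions and fairness}\label{SS:count}

Choose a function $c_G:G\to\Z_{\geq0}$ that vanishes exactly at $0$ and takes equal values on elements generating the same subgroup. For $v\nmid n\infty$ the inertia group of $\Sigma_v\in\Omega_v$ is a cyclic subgroup of $G$, and we let $c(\Sigma_v)$ be the value of $c_G$ on a generator. For $v\mid n\infty$, let $c:\Omega_v\to\Z_{\geq0}$ be arbitrary. Let $Nv$ be the absolute norm of $v$, with $Nv=1$ at infinite places. The associated \emph{counting function} is
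$$
C(L)=\prod_v Nv^{c(L_v)}.
$$
Put $m=\min_{g\neq0}c_G(g)$, $\fM=c_G^{-1}(m)$ and $G_r=\{g\in G\mid rg=0\}$. The function $C$ is \emph{fair} if $G_r$ is generated by $\fM\cap G_r$ for every $r\geq1$. For the conductor we have $m=1$ and $\fM=G\setminus\{0\}$, so it is fair.

It is convenient to rescale. We write $h(\Sigma_v)=Nv^{c(\Sigma_v)/m}$ and extend $h$ multiplicatively to specifications and to extensions, so that $h(L)=C(L)^{1/m}$.

\subsection{Statement of the main theorem and corollaries}\label{SS:state}

Define $\Pr_C$ by \eqref{E:prob} with $C$, or equivalently $h$, in place of $\f$. Let $P_C$ be the product of the probability measures on the $\Omega_v$ that are proportional to $1/h$.

Let $k$ be the largest integer for which $\eta=\zeta+\zeta^{-1}$ lies in $K$, where $\zeta$ is a primitive $2^k$th root of unity. The set $S_0$ is empty unless $2^{k+1}$ divides the exponent of $G$. In that case it consists of the places $v\mid2$ at which $-1$, $2+\eta$ and $-2-\eta$ are all nonsquares in $K_v$. In particular, every place of $S_0$ divides $n$. The event $A$ was defined in Section~\ref{SS:other}.

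\begin{theorem}[Wood]\label{T:main}
Let $C$ be a fair counting function and let $\Sigma$ be a specification on any finite set of places of $K$. Then ${\Pr}_C(\Sigma)$ exists, and
$$
{\Pr}_C(\Sigma)=P_C(\tilde\Sigma\mid A).
$$
\end{theorem}

\begin{corollary}\label{C:main}
Let $C$ be fair, and consider finite sets of places that contain $S_0$ or are disjoint from it. On each such set, the viable specifications $\Sigma$ have probabilities proportional to $1/h(\Sigma)$. Specifications on pairwise disjoint such sets are independent.
\end{corollary}

\begin{proof}
Regard $\Omega_{S_0}$ as a single factor of $\Omega$. Conditioning on $A$ restricts this factor to its viable elements and leaves the other factors alone, so the result is again a product measure.
\end{proof}

Theorem~\ref{T:cond} is the case $C=\f$ of Theorem~\ref{T:main}. For $K=\Q$ we have $S_0\subset\{2\}$, and the $G$-structures on a sum of copies of $M$ correspond to the injections $\Gal(M/\Q_v)\to G$, as we see next. So Theorem~\ref{T:Q} follows as well.

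\subsection{$G$-structured algebras and characters}\label{SS:char}

All homomorphisms from topological groups are taken to be continuous. Let $L$ be a $G$-structured algebra over a field $F$ with absolute Galois group $G_F$. The group $G\times G_F$ acts transitively on the $n$ maps of $F$-algebras from $L$ to a separable closure. Since $G$ is central in this group, all $n$ maps have the same stabilizer in $G$, and by faithfulness it is trivial. So $G$ acts simply transitively, and $G_F$ acts through a homomorphism $G_F\to G$. By Galois theory this identifies isomorphism classes of $G$-structured algebras with $\Hom(G_F,G)$. Fields correspond to surjections, and completion corresponds to restriction.

Let $J$ be the id\`ele group of $K$, and let $o_v$ be the ring of integers of $K_v$. A \emph{character} will mean a homomorphism $\chi:J/K^\times\to G$, and $\chi_v$ is its restriction to $K_v^\times$. We use three classical results.

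\begin{enumerate}
\item[(I)] \emph{Reciprocity} \cite[Chapters X and XI]{Lang}. The Artin maps identify $\Hom(G_K,G)$ with the group of characters, and $\Hom(G_{K_v},G)$ with $\Hom(K_v^\times,G)$, compatibly with restriction. For finite $v$, the image of inertia is $\chi_v(o_v^\times)$. If a finite abelian extension of number fields is unramified at the finite primes outside a finite set, then its Artin map on ideals prime to that set factors through a ray class group, for a modulus whose prime divisors are exactly the primes of the set.

\item[(II)] \emph{The Grunwald--Wang theorem} (\cite[Chapter X, Theorem 5]{AT}, applied to each cyclic factor of $G$). Let $S\supset S_0$ be a finite set of places. Given $\phi_v\in\Hom(K_v^\times,G)$ for $v\in S$, with $\phi_v=0$ for $v\in S_0$, there is a character with $\chi_v=\phi_v$ for all $v\in S$.

\item[(III)] \emph{Ideals in ray classes} \cite[Chapter VI, \S3, Theorem 3]{Lang}. For any modulus of a number field there is a $\lambda>0$ such that every ray class contains $(\lambda+o(1))X$ integral ideals of norm less than $X$.
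\end{enumerate}

By (I) we may identify $\Omega_v$ with the finite group $\Hom(K_v^\times,G)$, and $E_G(K)$ with the set of surjective characters. We put $h(\chi)=\prod_vh(\chi_v)$ for every character, surjective or not. Let $V_S\subset\Omega_S$ be the subgroup formed by the restrictions of all characters. By (II),
\begin{equation}\label{E:GW}
V_S=V_{S_0}\times\Omega_{S\setminus S_0}\qquad\text{for } S\supset S_0.
\end{equation}

\subsection{Proof of the main theorem}\label{SS:proof}

Call a finite set $S$ of places \emph{large} if it contains all $v\mid n\infty$ and a set of primes generating the class group. Fix such a set, and note that $S\supset S_0$. Let $U$ be the group of $S$-units of $K$. Every id\`ele can be multiplied by an element of $K^\times$ so as to become a unit outside $S$, and therefore
\begin{equation}\label{E:ideles}
J/K^\times=\Big(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}o_v^\times\Big)\Big/U.
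\end{equation}
For $v\notin S$ let $R_v=\Hom(o_v^\times,G)$, and let $R=\bigoplus_{v\notin S}R_v$ be the group of \emph{ramification data}. At these places $c(\chi_v)$ depends only on the restriction of $\chi_v$ to $o_v^\times$, so $c$ and $h$ make sense on $R_v$. For $\rho\in R$ put $h(\rho)=\prod_v h(\rho_v)$. A nonzero $\rho_v$ has $h(\rho_v)\geq Nv$, so only finitely many $\rho$ have $h(\rho)<X$.

For $\phi\in\Omega_S$ and $\rho\in R$, let $\bar\phi,\bar\rho\in\Hom(U,G)$ be their pullbacks along the diagonal maps from $U$. By \eqref{E:ideles},
\begin{equation}\label{E:pairs}
\{\text{characters}\}=\{(\phi,\rho)\in\Omega_S\times R\mid \bar\phi+\bar\rho=0\},
\end{equation}
and the character $(\phi,\rho)$ has $h(\chi)=h(\phi)h(\rho)$. Let
$$
B=\{\bar\rho\mid\rho\in R\}\subset\Hom(U,G).
$$
This is a finite group, since $U$ is finitely generated. By \eqref{E:pairs}, $\phi$ lies in $V_S$ exactly when $\bar\phi\in B$. The following is proved in Section~\ref{SS:equi}.

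\begin{proposition}\label{P:equi}
If $C$ is fair, there are $\kappa>0$ and an integer $w\geq1$ such that, for every $b\in B$,
$$
\#\{\rho\in R\mid \bar\rho=b \text{ and } h(\rho)<X\}\sim\kappa X(\log X)^{w-1}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first work with all characters, ordered by $h$. Let $S$ be large and let $\phi\in V_S$. Apply Proposition~\ref{P:equi} with $b=-\bar\phi$ and with $X/h(\phi)$ in place of $X$. By \eqref{E:pairs},
\begin{equation}\label{E:count}
\#\{\chi\mid\chi \text{ restricts to } \phi \text{ and } h(\chi)<X\}\sim\frac{\kappa}{h(\phi)}X(\log X)^{w-1}.
\end{equation}
For $\phi\notin V_S$ there are no such characters. So the limiting distribution on $\Omega_S$ is supported on $V_S$, where it is proportional to $1/h$. Let $A'$ be the preimage of $V_{S_0}$ in $\Omega$, which by \eqref{E:GW} is also the preimage of $V_S$. We have shown that for every specification $\Sigma$ on a large set,
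\begin{equation}\label{E:all}
\text{the characters restricting to $\Sigma$ have density } P_C(\tilde\Sigma\mid A').
\end{equation}
Every finite set of places lies in a large one. Summing over the extensions of $\Sigma$ to that set gives \eqref{E:all} for all specifications.

Next we show that almost all characters are surjective. Let $H$ be a proper subgroup of $G$. Take a finite set $T$ of places $v\nmid n\infty$, with uniformizers $\pi_v$. For $v\in T$, the weight $h(\chi_v)$ does not depend on $\chi_v(\pi_v)$, and $A'$ imposes no condition at $v$. So under $P_C(\,\cdot\mid A')$ the values $\chi_v(\pi_v)$, for $v\in T$, are independent and uniform in $G$. By \eqref{E:all}, the characters with image in $H$ have upper density at most $[G:H]^{-|T|}$. As $T$ is arbitrary, they have density zero.

It follows that ${\Pr}_C(\Sigma)=P_C(\tilde\Sigma\mid A')$ for all $\Sigma$. In particular each element of $V_{S_0}$ has positive probability, and so is viable. Conversely, a viable specification on $S_0$ lies in $V_{S_0}$. Hence $A'=A$.
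\end{proof}

\subsection{Equidistribution of the ramification data}\label{SS:equi}

We keep the large set $S$ fixed and prove Proposition~\ref{P:equi}. Let $\mu_r$ be the group of $r$th roots of unity in an algebraic closure of $K$. Call an element of $R_v$, or an injective homomorphism $\iota:\mu_r\to G$, \emph{minimal} if its image is generated by an element of $\fM$. Thus $\rho_v$ is minimal exactly when $c(\rho_v)=m$.

The group $\Gal(K(\mu_r)/K)$ acts freely, by composition, on the minimal embeddings of $\mu_r$. Let $\iota_1,\dots,\iota_w$ represent all the orbits, as $r$ runs over the divisors of $n$. Let $\mu_{r_i}$ be the domain of $\iota_i$, and put $K_i=K(\mu_{r_i})$. Since $\fM$ is not empty, $w\geq1$.

Let $\p$ be a prime of $K(\mu_r)$ above $v\notin S$, where $r\mid n$. The \emph{power residue symbol} is the homomorphism $(\,\cdot\,/\p)_r:o_v^\times\to\mu_r$ defined by
$$
(x/\p)_r\equiv x^{(N\p-1)/r}\pmod{\p}.
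$$
Representing $x$ modulo $v$ by an integer of $K$ and applying $\sigma\in\Gal(K(\mu_r)/K)$ to this congruence, we get $(x/\sigma\p)_r=\sigma\big((x/\p)_r\big)$. For each $i$ and each prime $\p$ of $K_i$ above $v$, define
$$
\rho_{i,\p}=\iota_i\circ(\,\cdot\,/\p)_{r_i}\in R_v.
$$

\begin{lemma}\label{L:symbols}
Let $v\notin S$. The map $(i,\p)\mapsto\rho_{i,\p}$ is a bijection from the pairs with $\p\mid v$ and $N\p=Nv$ to the minimal elements of $R_v$. If $C$ is fair, these elements generate $R_v$.
\end{lemma}

\begin{proof}
Since $v\nmid n$, every element of $R_v$ factors through the cyclic group $(o_v/v)^\times$ of order $Nv-1$. Fix $r\mid n$. We compare the pairs having $r_i=r$ with the minimal elements whose image has order $r$. If $r\nmid Nv-1$, there are none of either.

If $r\mid Nv-1$, then $v$ splits completely in $K(\mu_r)$. Fix a prime $\p$ above $v$, so that $\sigma\mapsto\sigma\p$ lists each prime above $v$ once. The symbol $(\,\cdot\,/\p)_r$ identifies $\mu_r$ with the unique quotient of $(o_v/v)^\times$ of order $r$. So $\iota\mapsto\iota\circ(\,\cdot\,/\p)_r$ is a bijection from the minimal embeddings of $\mu_r$ to the minimal elements with image of order $r$. Each such $\iota$ equals $\iota_i\circ\sigma$ for exactly one pair $(i,\sigma)$, and then $\iota\circ(\,\cdot\,/\p)_r=\rho_{i,\sigma\p}$. This proves the first claim.

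Evaluation at a generator of $(o_v/v)^\times$ identifies $R_v$ with $G_{Nv-1}$, and the minimal elements with $\fM\cap G_{Nv-1}$. The second claim now follows from the definition of fairness.
\end{proof}

We record counts in the group ring $\R[B]$, whose basis elements we write as $[b]$. Let $\|x\|$ be the sum of the absolute values of the coordinates of $x$, so that $\|xy\|\leq\|x\|\,\|y\|$. Let $\aug:\R[B]\to\R$ be the ring homomorphism that sums the coordinates. For a subgroup $B'\subset B$ let $e_{B'}=|B'|^{-1}\sum_{b\in B'}[b]$. Then
\begin{equation}\label{E:idem}
e_{B'}\,e_{B''}=e_{B'+B''}\qquad\text{and}\qquad x\,e_B=\aug(x)\,e_B.
\end{equation}
A \emph{series} is a formal Dirichlet series $\alpha=\sum_t\alpha_tt^{-s}$ with $\alpha_t\in\R[B]$, where $t$ runs over the positive $m$th roots of the positive integers. Its partial sums are $\alpha_{<X}=\sum_{t<X}\alpha_t$.

Let $\theta_i$ be the homomorphism to $B$ from the group of fractional ideals of $K_i$ prime to $S$ given by $\theta_i(\p)=\bar\rho_{i,\p}$, and let $B_i$ be its image. Summing over integral ideals prime to $S$, put
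$$
Z_i=\sum_{\fa}[\theta_i(\fa)]\,N\fa^{-s}=\prod_{\p}\big(1-[\bar\rho_{i,\p}]\,N\p^{-s}\big)^{-1}.
$$

\begin{lemma}\label{L:ray}
There is a $\kappa_i>0$ with $(Z_i)_{<X}=(\kappa_i\,e_{B_i}+o(1))X$.
\end{lemma}

\begin{proof}
Write $r=r_i$. The Kummer extension $K_i(U^{1/r})/K_i$ is finite, abelian, and unramified outside $S$. For $u\in U$ and $\p$ prime to $S$, the congruence defining the Frobenius element gives $(u/\p)_r=\Frob_\p(u^{1/r})/u^{1/r}$. So $\theta_i$ is the Artin map of this extension followed by the homomorphism that sends $\tau$ to the map $u\mapsto\iota_i(\tau(u^{1/r})/u^{1/r})$. By (I), $\theta_i$ factors through a ray class group. Each element of $B_i$ is the image of the same number of ray classes, and (III) gives the lemma.
\end{proof}

We also need two standard facts about Dirichlet convolution.

\begin{lemma}\label{L:conv}
Let $\alpha$ and $\beta$ be series, with $\alpha_{<X}=(a+o(1))X(\log X)^j$ for some $a\in\R[B]$ and some integer $j\geq0$.
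\begin{enumerate}
\item[(a)] If $\sum_t\|\beta_t\|/t<\infty$, then $(\alpha\beta)_{<X}=(a\beta(1)+o(1))X(\log X)^j$, where $\beta(1)=\sum_t\beta_t/t$.
\item[(b)] If all $\beta_t$ have nonnegative coordinates and $\beta_{<X}=(a'+o(1))X$, then
$$
(\alpha\beta)_{<X}=\Big(\frac{aa'}{j+1}+o(1)\Big)X(\log X)^{j+1}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\alpha\beta)_{<X}=\sum_{t<X}\beta_t\,\alpha_{<X/t}$. The quantity $t\,\alpha_{<X/t}/(X(\log X)^j)$ is bounded for $t\geq1$ and $X\geq3$, and it tends to $a$ for each fixed $t$. So (a) follows by dominated convergence.

For (b), let $D_j(X)=\sum_{t<X}t^{-1}\beta_t\,(\log(X/t))^j$. Partial summation gives $D_0(X)=(a'+o(1))\log X$. For $j\geq1$ it follows that
$$
D_j(X)=\int_0^{\log X}j(\log X-y)^{j-1}D_0(e^y)\,dy=\Big(\frac{a'}{j+1}+o(1)\Big)(\log X)^{j+1}.
$$
Given $\varepsilon>0$, choose $M_\varepsilon$ with $\|\alpha_{<Y}-aY(\log Y)^j\|\leq\varepsilon Y(\log Y)^j+M_\varepsilon$ for all $Y>1$. Since the $\beta_t$ have nonnegative coordinates,
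$$
\|(\alpha\beta)_{<X}-aXD_j(X)\|\leq\varepsilon X\|D_j(X)\|+M_\varepsilon\|\beta_{<X}\|.
$$
The last term is $O_\varepsilon(X)$. Divide by $X(\log X)^{j+1}$, and let $X\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:equi}]
The numbers we want are the coordinates of $F_{<X}$, where
$$
F=\sum_{\rho\in R}[\bar\rho]\,h(\rho)^{-s}=\prod_{v\notin S}F_v,\qquad F_v=\sum_{\rho_v\in R_v}[\bar\rho_v]\,Nv^{-c(\rho_v)s/m}.
$$
Comparing Euler factors, we have
\begin{equation}\label{E:factor}
F=Z_1\cdots Z_w\,W,\qquad W=\prod_{v\notin S}W_v,\qquad W_v=F_v\prod_{i=1}^w\prod_{\p\mid v}\big(1-[\bar\rho_{i,\p}]\,N\p^{-s}\big),
\end{equation}
where $\p$ runs over the primes of $K_i$ above $v$.

Each $W_v$ is a polynomial in $z=Nv^{-s/m}$ with constant term $1$ and no other terms of degree less than $m$. Its coefficient of $z^m$ is
$$
\sum_{\rho_v\text{ minimal}}[\bar\rho_v]\;-\sum_{\substack{(i,\p)\\ \p\mid v,\ N\p=Nv}}[\bar\rho_{i,\p}],
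$$
which is zero by Lemma~\ref{L:symbols}. There are at most $n$ elements of $R_v$ and at most $d=\sum_i[K_i:K]$ pairs $(i,\p)$ above $v$. So the norms of the coefficients of $W_v$ sum to at most $n2^d$, and
$$
\sum_t\frac{\|W_t\|}{t}\leq\prod_{v\notin S}\big(1+n2^d\,Nv^{-1-1/m}\big)<\infty,
$$
where $W_t$ is the coefficient of $t^{-s}$ in $W$. Moreover
\begin{equation}\label{E:delta}
\delta:=\aug(W(1))=\prod_{v\notin S}\bigg(\Big(\sum_{\rho_v\in R_v}\frac1{h(\rho_v)}\Big)\prod_{i=1}^w\prod_{\p\mid v}\Big(1-\frac1{N\p}\Big)\bigg)
\end{equation}
is positive, because its factors are positive and equal to $1+O(Nv^{-1-1/m})$.

Since $C$ is fair, Lemma~\ref{L:symbols} shows that the $\rho_{i,\p}$ generate $R$. Hence $B_1+\dots+B_w=B$, and $e_{B_1}\cdots e_{B_w}=e_B$ by \eqref{E:idem}. Lemma~\ref{L:ray} and $w-1$ applications of Lemma~\ref{L:conv}(b) now give
$$
(Z_1\cdots Z_w)_{<X}=\Big(\frac{\kappa_1\cdots\kappa_w}{(w-1)!}\,e_B+o(1)\Big)X(\log X)^{w-1}.
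$$
By Lemma~\ref{L:conv}(a), the same holds for $F_{<X}$ with $e_B$ replaced by $W(1)e_B$, which equals $\delta e_B$ by \eqref{E:idem}. Every coordinate of $e_B$ is $1/|B|$, so the proposition holds with
\begin{equation}\label{E:kappa}
\kappa=\frac{\delta\,\kappa_1\cdots\kappa_w}{(w-1)!\,|B|}.
\end{equation}
This also completes the proof of Theorem~\ref{T:main}.
\end{proof}

\begin{remark}
In \cite[Theorem 1.1]{Wood}, all injections $\Gal(M/\Q_2)\to G$ are counted as soon as one of them arises. Theorem~\ref{T:Q} counts only those that do arise, and the difference can matter. Let $G=\Z/8\Z\times\Z/16\Z$ and let $M/\Q_2$ be unramified of degree $8$. The injections correspond to the $48$ elements of order $8$. The $32$ with odd first coordinate do not arise, because $2$ is never inert in a cyclic field of degree $8$ \cite{Wang}. The other $16$ lie in $2G$. As $2$ has order $8$ modulo $17$, they are the values at $\Frob_2$ of homomorphisms $\Gal(\Q(\mu_{17})/\Q)\to G$, and they arise because $A'=A$. So $\nu(M)=16$. This does not affect \cite[Theorem 2.1]{Wood}.
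\end{remark}

\section{Counting by conductor}\label{S:count}

The proof also counts $G$-extensions, by conductor or by any fair counting function. This recovers the asymptotic of \cite[Theorem 3.1]{Wood}, with the constant in a different form. For $g\in G$, let $r_g$ be the order of $g$.

\begin{theorem}\label{T:count}
Let $C$ be fair, let $S$ be large, and let $\kappa$ be given by \eqref{E:delta} and \eqref{E:kappa}. Then
$$
\#\{L\in E_G(K)\mid C(L)<X\}\sim\frac{\kappa}{m^{w-1}}\Big(\sum_{\phi\in V_S}\frac1{h(\phi)}\Big)X^{1/m}(\log X)^{w-1},
$$
and $w=\sum_{g\in\fM}[K(\mu_{r_g}):K]^{-1}$.
\end{theorem}

\begin{proof}
Sum \eqref{E:count} over $V_S$, discard the nonsurjective characters, which have density zero, and replace $X$ by $X^{1/m}$. The minimal embeddings of $\mu_r$ are as numerous as the elements of order $r$ in $\fM$, and each orbit has $[K(\mu_r):K]$ members. This gives the formula for $w$.
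\end{proof}

For example, take $K=\Q$, $G=\Z/3\Z$, $C=\f$ and $S=\{3,\infty\}$. Then $w=1$ and $K_1=\Q(\sqrt{-3})$, whose ideals prime to $3$ have density $\kappa_1=\frac23\cdot\frac{\pi}{3\sqrt3}$. We have $|B|=3$, since $3$ is not a cube modulo $7$, and the sum over $V_S$ is $3+6/9$. The constant in Theorem~\ref{T:count} simplifies to
$$
\frac{11\sqrt3}{18\pi}\prod_{p\equiv1\bmod 3}\Big(1-\frac2{p(p+1)}\Big).
$$
This is twice the constant of Cohn \cite{Cohn}, as it should be, since each cyclic cubic field gives two $G$-extensions.

\section{Further questions}\label{S:further}

Fairness was used only to show that $B_1+\dots+B_w=B$. For any counting function, the same computation shows that the leading coefficient of $F_{<X}$ is a positive multiple of $W(1)\,e_{B_1+\dots+B_w}$. So the limiting distribution of $\bar\rho$ is constant on the cosets of $B_1+\dots+B_w$, and the masses of these cosets are given by an absolutely convergent product. Is there an equally direct treatment of the nonconstant Galois modules of \cite{AO, DY}?

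The count (III) is known with a power saving error term, which we did not use. It would be interesting to know how the error terms obtainable from \eqref{E:factor} by the hyperbola method compare with those that Alberts \cite{Alberts} obtains by contour integration.

\begin{thebibliography}{99}

\bibitem{Alberts}
B. Alberts, Power savings for counting (twisted) abelian extensions of number fields, arXiv:2402.03475.

\bibitem{AO}
B. Alberts and E. O'Dorney, Harmonic analysis and statistics of the first Galois cohomology group, Res. Math. Sci. {\bf 8} (2021); corrected version, arXiv:2102.11223.

\bibitem{AT}
E. Artin and J. Tate, {\it Class field theory}, W. A. Benjamin, New York, 1968.

\bibitem{Cohn}
H. Cohn, The density of abelian cubic fields, Proc. Amer. Math. Soc. {\bf 5} (1954), 476--477.

\bibitem{DY}
R. Darda and T. Yasuda, Torsors for finite group schemes of bounded height, arXiv:2207.03642.

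\bibitem{FLN1}
C. Frei, D. Loughran and R. Newton, The Hasse norm principle for abelian extensions, Amer. J. Math. {\bf 140} (2018), 1639--1685; corrigendum, arXiv:2308.11640.

\bibitem{FLN2}
C. Frei, D. Loughran and R. Newton, Number fields with prescribed norms (with an appendix by Y. Harpaz and O. Wittenberg), Comment. Math. Helv. {\bf 97} (2022), 133--181.

\bibitem{Gundlach}
F. Gundlach, Malle's conjecture with multiple invariants, preprint, 2022.

\bibitem{He}
J. He, Equidistribution for abelian extensions of global fields, arXiv:2607.16079.

\bibitem{KP}
P. Koymans and C. Pagano, On Malle's conjecture for nilpotent groups, Trans. Amer. Math. Soc. Ser. B {\bf 10} (2023).

\bibitem{Lang}
S. Lang, {\it Algebraic number theory}, second edition, Graduate Texts in Mathematics 110, Springer, New York, 1994.

\bibitem{LS}
D. Loughran and T. Santens, Malle's conjecture and Brauer groups of stacks, arXiv:2412.04196.

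\bibitem{Lynch}
B. Lynch, Equidistribution of realizable Steinitz classes for cyclic Kummer extensions, arXiv:2506.12999.

\bibitem{Maki}
S. M\"aki, The conductor density of abelian number fields, J. London Math. Soc. (2) {\bf 47} (1993), 18--30.

\bibitem{Tav}
J. Tavernier, Counting abelian number fields with restricted ramification type, arXiv:2507.00448.

\bibitem{Taylor}
M. J. Taylor, On the equidistribution of Frobenius in cyclic extensions of a number field, J. London Math. Soc. (2) {\bf 29} (1984), 211--223.

\bibitem{Wang}
S. Wang, A counter-example to Grunwald's theorem, Ann. of Math. (2) {\bf 49} (1948), 1008--1009.

\bibitem{Wood}
M. M. Wood, On the probabilities of local behaviors in abelian field extensions, Compos. Math. {\bf 146} (2010), 102--128, arXiv:0811.3774; corrigendum (to the constant in Theorem 3.1), Compos. Math. (2020).

\bibitem{Wright}
D. J. Wright, Distribution of discriminants of abelian extensions, Proc. London Math. Soc. (3) {\bf 58} (1989), 17--50.

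\end{thebibliography}
\end{document}
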